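# Singlet-doublet fermion dark matter with Dirac neutrino mass: a bound on $(g-2)_\mu$ from $\Delta N_{\rm eff}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study singlet-doublet fermion dark matter (DM) with one-loop Dirac neutrino mass, and find a closed-form relation among $(g-2)_\mu$, the DM annihilation rate and $\Delta N_{\rm eff}$. It comes from a box diagram that couples $\nu_R$ directly to the lepton doublets. This interaction is suppressed neither by the neutrino mass nor by a Boltzmann factor, and can keep $\nu_R$ in equilibrium down to the QCD crossover. For a nearly degenerate complex mediator lighter than the doublets, we prove that its coefficient is at least $\lambda_\chi^2\Delta a_\mu/m_\mu^2$, where $\lambda_\chi$ is the DM–$\nu_R$ coupling. The inequality is sharp and holds for any flavour texture and any number of doublets. With an analytic treatment of $\nu_R$ decoupling, the present limit $\Delta N_{\rm eff}<0.107$ gives $\lambda_\chi^2\Delta a_\mu<9.5\times10^{-11}$. If annihilation into $\nu_R$ sets the relic density, this implies $\Delta a_\mu<7.7\times10^{-10}\,(100~{\rm GeV}/M_\phi)$, which is stronger than the direct determination. For $\lambda_\chi\gtrsim1.6$, cosmology also improves on the Belle limit on $\tau\to\mu\gamma$.

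## 1 Introduction

Dark matter and neutrino mass both require physics beyond the standard model (SM). Scotogenic models connect them by placing the DM particle in the loop that generates the neutrino mass [1, 2]. A mixture of singlet and doublet fermions can play this role for Dirac neutrinos [3]. Ref. [4] proposed such a model with one complex scalar mediator, as a common origin of neutrino mass, DM and the muon anomalous magnetic moment. Leptogenesis and the electroweak phase transition have since been studied in this framework [5, 6].

Dirac neutrinos come with light right-handed partners, which contribute to the effective number of relativistic species [7–10]. Primordial abundances, the cosmic microwave background (CMB) and baryon acoustic oscillations now give [11]

$$\Delta N_{\rm eff}<0.107\quad(95\%~{\rm C.L.}).\tag{1.1}$$

The status of $(g-2)_\mu$ has also changed. The excess $\Delta a_\mu\simeq2.5\times10^{-9}$ addressed in [4] has been replaced by $\Delta a_\mu=38(63)\times10^{-11}$ [12], or $\Delta a_\mu<1.4\times10^{-9}$ at 95% C.L.

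In [4], as in related models of $\nu_R$-portal DM [13], $\nu_R$ exchanges energy with the plasma through reactions involving dark-sector particles. These reactions stop when the dark particles become rare, and the coupling responsible for $(g-2)_\mu$ does not enter the calculation of $\Delta N_{\rm eff}$.

In this paper we show that this picture is incomplete. The couplings that control $(g-2)_\mu$ and DM annihilation together generate the operator $(\overline L\gamma^\mu L)(\overline{\nu_R}\gamma_\mu\nu_R)$, which acts long after DM freeze-out. We bound its coefficient from below by the lepton dipole moments, and obtain

$$\Delta N_{\rm eff}\ \ge\ 0.119\,x^{16/33}-0.003\,x^2,\qquad x=\frac{\eta\,\lambda_\chi^2\,\Delta a_\mu}{1.116\times10^{-10}},\tag{1.2}$$

for $x\ge1/2$. The factor $\eta$, defined in eq. (6.6), is close to one for the spectrum of [4]. The bound on the operator is exact at one loop. The cosmological step uses the standard two-temperature description of decoupling [14].

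Limits from $N_{\rm eff}$ on $\nu_R$ contact operators with free coefficients are known [9, 10]. Box diagrams of the same type are familiar from models of $b\to s\mu\mu$ [15]. To our knowledge, neither the role of the box in this model nor its relation to the dipole moments has been noted before.

The paper proceeds as follows. Section 2 defines the model and section 3 discusses the neutrino mass. Section 4 treats $(g-2)_\mu$ and lepton flavour violation (LFV), where the expressions of [4, 6] need a correction. Section 5 covers DM. We derive eq. (1.2) and its consequences in section 6, and conclude in section 7.

## 2 The Model

The SM is extended by vector-like doublets $\Psi_i=(\psi_i^0,\psi_i^-)^T$, vector-like singlets $\chi_j$, three $\nu_R$ and a complex singlet $\phi=(\phi_1+i\phi_2)/\sqrt2$. Under a $Z_4$ symmetry, $L$ and $l_R$ have charge $-i$, $\Psi$ and $\chi$ have charge $-1$, and $\nu_R$ and $\phi$ have charge $i$ [4]. Lepton number is also imposed to forbid Majorana masses [6]. The Yukawa interactions are

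$$-\mathcal L\supset y_{ij}\overline{\Psi}_i\tilde H\chi_j+(\lambda_\psi)_{\alpha i}\,\overline{L}_\alpha\phi\,\Psi_i+(\lambda_\chi)_{\beta j}\,\overline{\nu_R}_\beta\,\phi^\dagger\chi_j+{\rm h.c.}\tag{2.1}$$

The soft term $\frac12\mu_\phi^2(\phi^2+\phi^{\dagger2})$ splits the scalars, $M_{\phi_1}^2-M_{\phi_2}^2=2\mu_\phi^2>0$. We write $M_\phi\equiv M_{\phi_2}$. A residual $Z_2$ stabilizes the lightest new fermion, which is mostly a singlet. We call it $\chi$, so that $M_\chi\le M_{\Psi_i},M_\phi$.

Ref. [4] has two generations of fermions. We allow any number unless stated otherwise, and denote the $i$-th column of $\lambda_\psi$ by $\lambda_i$. We assume the following.

- The new particles are heavier than about 50 GeV.
- Singlet-doublet mixing is treated at leading order in $yv/M$.
- As in [4], the heavier singlets couple much more weakly to $\nu_R$ than the DM does.

The DM couples to a single linear combination of the right-handed neutrinos. From section 5 onwards, $\nu_R$ denotes this combination and $\lambda_\chi>0$ its coupling.

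Only this flavour is necessarily thermalized by a large $\lambda_\chi$. It contributes $\Delta N_{\rm eff}=0.047$ if it decouples above the electroweak scale. The floor of $0.14$ quoted in [4] assumes three thermalized flavours, whereas with two singlets one flavour has no interactions at all. Thus eq. (1.1) does not by itself exclude the thermal regime.

## 3 Dirac Neutrino Mass

The one-loop mass matrix factorizes as $M_\nu=\lambda_\psi\mathcal M\lambda_\chi^\dagger$. At first order in $y$, and up to an overall sign,

$$\mathcal M_{ij}=\frac{y_{ij}v\,\mu_\phi^2}{16\sqrt2\,\pi^2}\int_0^\infty\frac{t\,(t-M_{\Psi_i}M_{\chi_j})\,dt}{(t+M_{\Psi_i}^2)(t+M_{\chi_j}^2)(t+M_{\phi_1}^2)(t+M_{\phi_2}^2)}.\tag{3.1}$$

This has two consequences. First, $M_\nu$ is proportional to $y\mu_\phi^2$. Small neutrino masses are therefore compatible with $\lambda_\psi$ and $\lambda_\chi$ both being of order one.

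Second, with two doublets $M_\nu$ has rank at most two, and oscillation data require the rank to be exactly two. The columns of $\lambda_\psi$ then span the same plane as those of $M_\nu$. If $u$ is the column of the lepton mixing matrix $U$ belonging to the massless neutrino, we have

$$\lambda_i^\dagger u=0\qquad\text{(two doublets)}.\tag{3.2}$$

Conversely, for generic masses, any two independent $\lambda_i$ obeying eq. (3.2) reproduce the oscillation data for a suitable matrix $y$.

## 4 Anomalous Magnetic Moment of Muon: $(g-2)_\mu$

Consider a real scalar of mass $M_S$ that couples the muon to a fermion of the same charge and mass $M_F$, with scalar and pseudoscalar couplings $g_s$ and $g_p$. For $m_\mu\ll M_F,M_S$ it contributes [16]

$$\Delta a_\mu=\frac{m_\mu^2}{8\pi^2}\int_0^1d\xi\,\xi^2\,\frac{|g_s|^2\left(1-\xi+\frac{M_F}{m_\mu}\right)+|g_p|^2\left(1-\xi-\frac{M_F}{m_\mu}\right)}{\xi M_F^2+(1-\xi)M_S^2}.\tag{4.1}$$

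In eq. (2.1) only the left-handed muon couples to the new fields. Each of $\phi_1$ and $\phi_2$ therefore has $|g_s|^2=|g_p|^2=|(\lambda_\psi)_{\mu i}|^2/8$, and the terms in $M_F/m_\mu$ cancel for each scalar separately. The result is $\Delta a_\mu=m_\mu^2D_{\mu\mu}$, where

$$D=\frac1{16\pi^2}\sum_i\lambda_i\lambda_i^\dagger\,\frac{f(M_{\Psi_i},M_{\phi_1})+f(M_{\Psi_i},M_{\phi_2})}2,\tag{4.2}$$

$$f(M_F,M_S)=\int_0^1\frac{\xi^2(1-\xi)\,d\xi}{\xi M_F^2+(1-\xi)M_S^2}.\tag{4.3}$$

The dipole matrix $D$ is positive semidefinite.

Refs. [4, 6] retain a term enhanced by $M_\Psi/m_\mu$, and consequently find $\lambda_\psi\ll1$. Without it, $f\le1/(6M_F^2)$. The values $(\lambda_\psi)_\mu\le0.1$ and $M_\Psi>102.7$ GeV used in [4] then give $\Delta a_\mu<1.2\times10^{-11}$. An observable contribution requires couplings of order one, and in this regime the box diagram matters.

### 4.1 Lepton Flavour Violation

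The same matrix controls the radiative decays [16],

$${\rm BR}(\ell_\alpha\to\ell_\beta\gamma)=\frac{12\pi^3\alpha_{\rm em}}{G_F^2}\,|D_{\beta\alpha}|^2\;{\rm BR}(\ell_\alpha\to\ell_\beta\nu\bar\nu).\tag{4.4}$$

The limits ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [17] and ${\rm BR}(\tau\to\mu\gamma)<4.2\times10^{-8}$ [18] give

$$m_\mu^2|D_{\mu e}|<3.1\times10^{-14},\qquad m_\mu^2|D_{\mu\tau}|<3.9\times10^{-11}.\tag{4.5}$$

Neutrino data can tie these amplitudes to $(g-2)_\mu$, as noted for other models in [19]. With two doublets, eq. (3.2) gives $Du=0$, and hence

$$\Delta a_\mu\le m_\mu^2\,\frac{|u_e|\,|D_{\mu e}|+|u_\tau|\,|D_{\mu\tau}|}{|u_\mu|}.\tag{4.6}$$

The $3\sigma$ ranges of [20] satisfy $|U_{\tau1}/U_{\mu1}|<2.25$ and $|U_{\tau3}/U_{\mu3}|<1.25$. Thus $\Delta a_\mu<9\times10^{-11}$ for normal ordering and $\Delta a_\mu<5\times10^{-11}$ for inverted ordering. The two-generation model could not have produced the former anomaly for any masses or couplings.

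With three or more doublets, $D$ can be diagonal and this restriction disappears. The cosmological bound derived below applies in either case.

## 5 Dark Matter Phenomenology

### 5.1 Relic Abundance of DM

Scalar exchange gives $\chi\bar\chi\to\nu_R\bar\nu_R$ and, for $\mu_\phi\neq0$, also $\chi\chi\to\nu_R\nu_R$. Let $\Delta_a=(M_\chi^2+M_{\phi_a}^2)^{-1}$. At threshold, the spin-summed squared amplitudes of the two processes are $\lambda_\chi^4M_\chi^4(\Delta_1+\Delta_2)^2$ and $2\lambda_\chi^4M_\chi^4(\Delta_1-\Delta_2)^2$. Including the symmetry factor of the second, the rate entering the Boltzmann equation for $n_\chi=n_{\bar\chi}$ is

$$\sigma v=\frac{\lambda_\chi^4M_\chi^2}{64\pi}\left(\Delta_1^2+\Delta_2^2\right)\le\frac{\lambda_\chi^4M_\chi^2}{32\pi(M_\chi^2+M_\phi^2)^2}.\tag{5.1}$$

For degenerate scalars this is the usual $t$-channel result [21]. It follows that

$$\lambda_\chi^2\ \ge\ \sqrt{32\pi\,\sigma v}\;\frac{M_\chi^2+M_\phi^2}{M_\chi}\ \ge\ \sqrt{128\pi\,\sigma v}\;M_\phi.\tag{5.2}$$

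We distinguish two cases.

**Case-1:** Annihilation into $\nu_R$ sets the relic density. For a Dirac fermion this requires $\sigma v\simeq4.4\times10^{-26}~{\rm cm^3/s}=3.8\times10^{-9}~{\rm GeV}^{-2}$ [22], up to small velocity corrections. Then $\lambda_\chi^2\ge0.123\,(M_\phi/100~{\rm GeV})$.

**Case-2:** Co-annihilation or other channels set the relic density, and $\lambda_\chi$ may be small.

### 5.2 Direct Detection

The $Z$- and Higgs-mediated cross-sections considered in [4] vanish with the singlet-doublet mixing and the Higgs portal coupling. Neither parameter enters eqs. (4.2) and (5.1), or the box below, at leading order. They can be made small without affecting our results.

The mixing also induces a $Z\nu_R\bar\nu_R$ vertex at one loop. We allow this vertex to have arbitrary size and sign.

## 6 Contribution to $\Delta N_{\rm eff}$

### 6.1 Loop-induced interaction of $\nu_R$

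We treat $L$ and $\nu_R$ as constant background fields and integrate out $\Psi_i$ and $\chi$ at tree level. This adds to the inverse propagator of $\phi$ the term

$$\Pi(k)=\sum_i\frac{k_\mu\,(\overline L\lambda_i)\gamma^\mu(\lambda_i^\dagger L)}{k^2-M_{\Psi_i}^2}-\lambda_\chi^2\,\frac{k_\mu\,\overline{\nu_R}\gamma^\mu\nu_R}{k^2-M_\chi^2}.\tag{6.1}$$

The mass terms in the numerators drop out by chirality. The relative sign arises because $L$ couples to $\phi$ while $\nu_R$ couples to $\phi^\dagger$.

Since $\Pi$ is odd in $k$, it appears in the $(\phi_1,\phi_2)$ basis as the off-diagonal entries $\pm i\Pi$. The scalar loop is therefore

$$\mathcal L_{\rm eff}=\frac i2\int\frac{d^4k}{(2\pi)^4}\ln\left[(k^2-M_{\phi_1}^2)(k^2-M_{\phi_2}^2)-\Pi^2\right].\tag{6.2}$$

We expand to first order in $\Pi^2$, keep the cross term, replace $k_\mu k_\nu$ by $k^2g_{\mu\nu}/4$ and Wick rotate. This gives

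$$\mathcal L_{\rm eff}\supset C_{\alpha\beta}\,(\overline L_\alpha\gamma^\mu L_\beta)(\overline{\nu_R}\gamma_\mu\nu_R),\qquad C=\frac{\lambda_\chi^2}{16\pi^2}\sum_i\lambda_i\lambda_i^\dagger\,J_i,\tag{6.3}$$

$$J_i=\frac14\int_0^\infty\frac{t^2\,dt}{(t+M_{\Psi_i}^2)(t+M_\chi^2)(t+M_{\phi_1}^2)(t+M_{\phi_2}^2)}.\tag{6.4}$$

Appendix A checks the sign and normalization with a dispersion relation.

Unlike $M_\nu$, the matrix $C$ survives when $y$ and $\mu_\phi$ vanish. Moreover every $J_i$ is positive, so different doublets cannot cancel.

### 6.2 Relation to the dipole moments

We now show that, as Hermitian matrices,

$$\boxed{\,C\ \ge\ \eta\,\lambda_\chi^2\,D\,}\tag{6.5}$$

with

$$\eta=\frac{M_{\phi_2}^2}{M_{\phi_1}^2}\times\begin{cases}1&\text{if all }M_{\Psi_i}\ge M_\phi,\\[2pt] 3/4&\text{otherwise.}\end{cases}\tag{6.6}$$

The spectrum of [4] has the doublets above $\phi$ and a scalar splitting of 1 GeV, so that $\eta\simeq1$.

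Fix one doublet and write $A=M_{\Psi_i}^2$, $B=M_\phi^2$ and $\Delta=\xi A+(1-\xi)B$. We use $M_\chi^2\le A$ and $(t+M_{\phi_2}^2)/(t+M_{\phi_1}^2)\ge M_{\phi_2}^2/M_{\phi_1}^2$ in eq. (6.4), which gives

$$J_i\ge\frac{M_{\phi_2}^2}{M_{\phi_1}^2}\,J_0,\qquad J_0=\frac14\int_0^\infty\frac{t^2\,dt}{(t+A)^2(t+B)^2}=\frac12\int_0^1\frac{\xi(1-\xi)}{\Delta}\,d\xi.\tag{6.7}$$

The last equality follows by Feynman parametrization. In the same way,

$$f_0\equiv f(M_{\Psi_i},M_\phi)=\frac13\int_0^\infty\frac{t^3\,dt}{(t+A)^3(t+B)^2}.\tag{6.8}$$

The ratio of the two $t$-integrands is $\frac34(t+A)/t>\frac34$. Hence $J_0>\frac34f_0$ for all masses.

If $A\ge B$, we instead subtract the $\xi$-integrals and pair $\xi$ with $1-\xi$:

$$J_0-f_0=\int_0^{1/2}\xi(1-\xi)\left(\tfrac12-\xi\right)\left[\frac1{\Delta(\xi)}-\frac1{\Delta(1-\xi)}\right]d\xi\ \ge\ 0.\tag{6.9}$$

The bracket is non-negative because $\Delta$ is then non-decreasing in $\xi$.

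Finally, $f$ decreases with the scalar mass, so $f_0$ is at least the average appearing in eq. (4.2). Each $\lambda_i\lambda_i^\dagger$ therefore enters $C-\eta\lambda_\chi^2D$ with a non-negative weight. This proves eq. (6.5).

Both constants in eq. (6.6) are optimal. For a common mass $M$ one has $J_i=f=1/(12M^2)$. For degenerate scalars with $M_\chi=M_\Psi\ll M_\phi$ one has $J_i/f\to3/4$.

### 6.3 Decoupling of $\nu_R$

At temperatures below a few GeV, $\nu_R$ has contact interactions with the light Weyl fermions of the SM. Each coefficient is the sum of the box and a $Z$-exchange term $z\,(T_3-Q_{\rm em}s_W^2)$, where $z$ is real and arbitrary. The energy transfer is proportional to the sum of the squared coefficients.

We keep only the neutrinos, electrons and muons, since other species only add to the rate. The sum is then

$$\Sigma={\rm Tr}\left(C+\tfrac z2\right)^2+{\rm Tr}\left(\hat C+g_Lz\right)^2+2s_W^4z^2,\tag{6.10}$$

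where $\hat C$ is the $e$–$\mu$ block of $C$, $g_L=s_W^2-\frac12$ and $s_W^2=0.231$.

The $Z$ term cannot cancel the box, because it has opposite signs for $\nu_\mu$ and $\mu_L$. Keeping these two entries and minimizing over $z$ gives

$$\Sigma\ge\left[2-\frac{s_W^4}{\frac14+g_L^2}\right]C_{\mu\mu}^2\ \ge\ 1.83\,C_{\mu\mu}^2.\tag{6.11}$$

We also need a bound in terms of the largest eigenvalue $\|C\|$. For $z\ge0$, the first trace alone is at least $\|C\|^2$. For $z<0$, positivity of $\hat C$ makes the last two terms at least $2(g_L^2+s_W^4)z^2>z^2/4$. Then $\Sigma\ge(\|C\|+z/2)^2+z^2/4$, and in both cases

$$\Sigma\ge\tfrac12\|C\|^2.\tag{6.12}$$

Let $x$ be any number for which $\Sigma\ge1.83\,x^2\,(10^{-8}~{\rm GeV}^{-2})^2$. By eqs. (6.5) and (6.11), the value in eq. (1.2) is one such number.

**Evolution equation.** Following [9, 14], we describe $\nu_R$ by a Fermi–Dirac distribution of temperature $T_R$. We assume standard radiation domination below a few GeV. We neglect $m_\mu^2/s$, since we use the rate only for $T\ge100$ MeV, where typical collisions have $s\sim30\,T^2$.

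The rate of energy transfer per unit volume is (eqs. (3.4)–(3.6) of [14])

$$Q=\frac{\Sigma}{2\pi^5}\left[32f_a\left(T^9-T_R^9\right)+56f_s\,T^4T_R^4\left(T-T_R\right)\right],\tag{6.13}$$

with $f_a=0.884$ and $f_s=0.829$.

Put $w=(T_R/T)^4\le1$ and $\rho_{\rm eq}=7\pi^2T^4/120$. We have $1-w^{9/4}\ge1-w^2$, $1-w^{1/4}\ge(1-w)/4$ and $14f_s/(32f_a)>2/5$. These give

$$\frac Q{\rho_{\rm eq}}\ge0.08027\,\Sigma\,T^5\,(1-w)(1+bw),\qquad b=\tfrac75.\tag{6.14}$$

Define $N_{\rm eq}=(10.75/g_s)^{4/3}$ and $N=wN_{\rm eq}$. At late times $N$ is the contribution of $\nu_R$ to $\Delta N_{\rm eff}$. It is proportional to $\rho_R/\mathsf s^{4/3}$, where $\mathsf s$ is the entropy density of the SM plasma. The two densities obey

$$\dot\rho_R=-4H\rho_R+Q,\qquad\dot{\mathsf s}=-3H\mathsf s-Q/T.\tag{6.15}$$

The $\nu_R$ gas starts close to equilibrium and is cooling, so $0\le Q\le4H\rho_R$. The upper inequality persists because, at fixed $T_R$, the ratio $Q/H$ decreases as the plasma cools. Using $\ell=-\ln\mathsf s$ as the time variable, we find

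$$\frac{d\ln N}{d\ell}=\frac Q{3H\rho_R}\;\frac{1+4\rho_R/(3T\mathsf s)}{1+Q/(3HT\mathsf s)}\ \ge\ \frac Q{3H\rho_R}.\tag{6.16}$$

**Equation of state.** For $T\ge0.1$ GeV, the lattice-based equation of state of [23] satisfies

$$g_s\le91\sqrt T,\qquad g_\rho+\tfrac74\le100\sqrt T.\tag{6.17}$$

Here and below, temperatures are in GeV. Table 1 shows the comparison at the tabulated points, between which the functions are smoothly interpolated.

| $T$ | 0.100 | 0.141 | 0.158 | 0.251 | 0.316 | 1.00 | 10.0 |
|---|---|---|---|---|---|---|---|
| $g_s$ | 17.2 | 22.8 | 27.7 | 45.1 | 50.7 | 72.2 | 83.0 |
| $91\sqrt T$ | 28.8 | 34.2 | 36.2 | 45.6 | 51.2 | 91.0 | 288 |
| $g_\rho+7/4$ | 19.4 | 25.8 | 31.6 | 49.6 | 54.8 | 75.2 | 84.9 |
| $100\sqrt T$ | 31.6 | 37.6 | 39.8 | 50.1 | 56.2 | 100 | 316 |

*Table 1: SM degrees of freedom from [23] and their envelopes in eq. (6.17).*

We introduce an auxiliary temperature $\bar T$ through $g_sT^3=91\,\bar T^{7/2}$. Then $d\ell=-\frac72\,d\ln\bar T$, and eq. (6.17) implies

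$$T\ge\bar T,\qquad N_{\rm eq}\ge\bar N_{\rm eq}\equiv0.05796\,\bar T^{-2/3},\qquad H\le1.360\times10^{-18}\,T^{9/4}~{\rm GeV}.\tag{6.18}$$

The combination $(N_{\rm eq}-N)(1+bN/N_{\rm eq})$ increases with $N_{\rm eq}$. For $N\le\bar N_{\rm eq}$, eqs. (6.14), (6.16) and (6.18) therefore give

$$\frac{dN}{d\ell}\ge3.60\,x^2\,\bar T^{11/4}\left(\bar N_{\rm eq}-N\right)\left(1+b\frac N{\bar N_{\rm eq}}\right).\tag{6.19}$$

**Solution.** Define the remaining optical depth $\tau=4.58\,x^2\bar T^{11/4}$, which decreases to zero with time. In this variable,

$$\bar N_{\rm eq}=n\,\tau^{-q},\qquad q=\tfrac8{33},\qquad n=0.0838\,x^{16/33}.\tag{6.20}$$

Let $\bar N$ solve

$$-\frac{d\bar N}{d\tau}=\left(\bar N_{\rm eq}-\bar N\right)\left(1+b\frac{\bar N}{\bar N_{\rm eq}}\right),\tag{6.21}$$

with $\bar N/\bar N_{\rm eq}\to1$ at large $\tau$.

For $x\ge1/2$ we have $\tau>20$ at $\bar T=3$ GeV. The box alone thus brings $\nu_R$ into equilibrium, whatever its earlier abundance, and $N\ge\bar N$ initially. By eq. (6.19), $N$ cannot subsequently fall below $\bar N$.

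Eq. (6.21) is a Riccati equation, which we solve exactly in appendix B. Its final value is

$$\bar N(0)=1.425\,n\ \ge\ 0.119\,x^{16/33}.\tag{6.22}$$

Our estimates apply down to $\bar T=0.1$, where $\tau=\tau_0=0.00815\,x^2$. Since $(1-w)(1+bw)\le36/35$, the growth of $\bar N$ after that time is at most

$$\frac{36}{35}\,\frac{\bar N_{\rm eq}(\tau_0)\,\tau_0}{1-q}<0.003\,x^2.\tag{6.23}$$

The true $N$ never decreases, because $Q\ge0$. Subtracting eq. (6.23) from eq. (6.22), we obtain

$$\boxed{\,\Delta N_{\rm eff}\ \ge\ 0.119\,x^{16/33}-0.003\,x^2\,}\tag{6.24}$$

Other $\nu_R$ flavours only add to the left side. The right side increases up to $x\simeq4.4$. For larger couplings one may keep $x=4.4$, which gives $\Delta N_{\rm eff}>0.18$.

### 6.4 Constraints

At $x=0.85$ the right side of eq. (6.24) is $0.108$. Eq. (1.1) therefore requires $\Sigma<1.83\,(8.5\times10^{-9}~{\rm GeV}^{-2})^2$, and eqs. (6.5) and (6.11) give

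$$\eta\,\lambda_\chi^2\,\Delta a_\mu<9.5\times10^{-11}.\tag{6.25}$$

A 3% shift in the equation of state would change this number by about 10%.

For a positive semidefinite matrix, $|D_{\alpha\beta}|\le\|D\|/2$ when $\alpha\ne\beta$. Eqs. (6.5) and (6.12) then give $\eta\lambda_\chi^2|D_{\alpha\beta}|<8.2\times10^{-9}~{\rm GeV}^{-2}$. By eq. (4.4),

$${\rm BR}(\tau\to\mu\gamma),\ {\rm BR}(\tau\to e\gamma)<\frac{2.4\times10^{-7}}{\eta^2\lambda_\chi^4}.\tag{6.26}$$

This is stronger than the Belle limit on $\tau\to\mu\gamma$ when $\eta\lambda_\chi^2>2.4$.

**Case-1:** Eliminating $\lambda_\chi$ with eq. (5.2), we find

$$\boxed{\,\Delta a_\mu<\frac{7.7\times10^{-10}}\eta\left(\frac{100~{\rm GeV}}{M_\phi}\right)\frac{2M_\chi M_\phi}{M_\chi^2+M_\phi^2}\,}\tag{6.27}$$

The last factor is at most one, and no Yukawa coupling appears. For $\eta\simeq1$, the bound improves on the direct determination whenever $M_\phi>55$ GeV. For $M_\phi\ge100$ GeV, the value $\Delta a_\mu=2.5\times10^{-9}$ would imply $\Delta N_{\rm eff}>0.17$. Table 2 lists some examples.

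| $M_\chi$ (GeV) | $M_\phi$ (GeV) | $\lambda_\chi^2$ | Limit on $\Delta a_\mu$ | Limit on ${\rm BR}(\tau\to\mu\gamma)$ |
|---|---|---|---|---|
| 100 | 200 | 0.31 | $3.1\times10^{-10}$ | $2.5\times10^{-6}$ |
| 100 | 500 | 1.6 | $5.9\times10^{-11}$ | $9.4\times10^{-8}$ |
| 200 | 1000 | 3.2 | $3.0\times10^{-11}$ | $2.3\times10^{-8}$ |
| 100 | 1000 | 6.2 | $1.5\times10^{-11}$ | $6.2\times10^{-9}$ |

*Table 2: Limits from eqs. (6.25) and (6.26) in Case-1, for $\eta=1$.*

The box also removes previously allowed points of the two-generation model itself. As a benchmark, take $M_\chi=200$ GeV, $M_{\Psi_1}\simeq M_\phi=1$ TeV and $\lambda_\chi^2=3.2$. Let the first doublet have $|(\lambda_\psi)_{\mu1}|^2=|(\lambda_\psi)_{\tau1}|^2=3$ and no electron coupling, and let the second be weakly coupled. With a suitable relative phase, eq. (3.2) holds when $|u_\mu|=|u_\tau|$, which oscillation data allow.

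This point has $\Delta a_\mu=1.8\times10^{-11}$ and ${\rm BR}(\tau\to\mu\gamma)=8.7\times10^{-9}$, both within the laboratory limits. If $\nu_R$ decoupled at DM freeze-out, it would contribute $\Delta N_{\rm eff}\simeq0.07$.

However, eq. (6.4) gives $J_1=1.45f$, so that $C_{\mu\mu}=7.3\times10^{-9}~{\rm GeV}^{-2}$. For negligible mixing $\Sigma=5C_{\mu\mu}^2$, which corresponds to $x=1.2$. Eq. (6.24) then gives $\Delta N_{\rm eff}>0.12$, and the point is excluded.

**Case-2:** Eqs. (6.25) and (6.26) remain valid, but weaken as $\lambda_\chi$ decreases. With two doublets, eq. (4.6) still requires $\Delta a_\mu<9\times10^{-11}$. With more doublets and small $\lambda_\chi$, our arguments give no useful limit.

## 7 Conclusion

In the singlet-doublet model of radiative Dirac neutrino mass, $\nu_R$ need not decouple together with the DM. A box diagram connects it directly to the leptons, with a coefficient bounded from below by $\eta\lambda_\chi^2$ times the lepton dipole matrix. This inequality is independent of the neutrino masses, the flavour texture and the number of doublets, and a $Z$-mediated contribution cannot cancel its effect.

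Together with an analytic bound on the decoupling, it turns the correlation among $(g-2)_\mu$, DM and $\Delta N_{\rm eff}$ sought in [4] into the explicit relations (6.24) and (6.27). When annihilation into $\nu_R$ sets the relic density, present cosmological data restrict $\Delta a_\mu$ more strongly than its direct determination does. For large $\lambda_\chi$ they also improve on the search for $\tau\to\mu\gamma$.

The bounds weaken if the two scalars are widely split, since the box vanishes for a single real mediator. Their numerical values rely on a thermal $\nu_R$ spectrum and a standard expansion history below a few GeV. We have not included collider limits, which depend on the mass gaps and may be stronger in parts of the parameter space.

## A Dispersive check of the box coefficient

Take one flavour, degenerate scalars and $M_\Psi=M_\chi=0$. The operator (6.3) gives the forward $L\nu_R$ amplitude $2Cs$. The forward dispersion relation for four-fermion operators [24] reads

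$$2C=\frac1\pi\int_0^\infty\frac{ds}s\left[\sigma(L\nu_R)-\sigma(L\bar\nu_R)\right].\tag{A.1}$$

At order $|\lambda_\psi|^2\lambda_\chi^2$, the only open process is $L\nu_R\to\Psi\chi$. Its squared amplitude is $|\lambda_\psi|^2\lambda_\chi^2\,t^2/(t+M_\phi^2)^2$, where $t\in[0,s]$ is the spacelike momentum transfer. Therefore

$$2C=\frac{|\lambda_\psi|^2\lambda_\chi^2}{16\pi^2}\int_0^\infty\frac{t^2\,dt}{(t+M_\phi^2)^2}\int_t^\infty\frac{ds}{s^3}=\frac{|\lambda_\psi|^2\lambda_\chi^2}{32\pi^2M_\phi^2}.\tag{A.2}$$

This agrees with eq. (6.3), since $J=1/(4M_\phi^2)$ in this limit.

## B Solution of the decoupling equation

With $\bar w=\bar N/\bar N_{\rm eq}$, eq. (6.21) becomes

$$\frac{d\bar w}{d\tau}=\frac{q\bar w}\tau-(1-\bar w)(1+b\bar w).\tag{B.1}$$

The derivative is positive at $\bar w=1$ and negative at $\bar w=0$. Hence $\bar w$ stays between 0 and 1 as $\tau$ decreases.

Set $\zeta=(1+b)\tau$ and $\bar w=1-\frac{1+b}b\,V'(\zeta)/V(\zeta)$. This gives Kummer's equation,

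$$\zeta V''+(-q-\zeta)V'-aV=0,\qquad a=-\frac{qb}{1+b}.\tag{B.2}$$

The condition $\bar w\to1$ at large $\zeta$ selects the Tricomi function $V=U(a,-q,\zeta)$. At small $\zeta$ it behaves as [25]

$$V=\frac{\Gamma(1+q)}{\Gamma(1+a+q)}\left(1-\frac aq\zeta+\dots\right)+\frac{\Gamma(-1-q)}{\Gamma(a)}\,\zeta^{1+q}+\dots\tag{B.3}$$

The constant term in $\bar w$ cancels, leaving $\bar w\to K\tau^q$ with

$$K=(1+b)^q\,\frac{\Gamma(1-q)\,\Gamma(1+a+q)}{\Gamma(1+q)\,\Gamma(1+a)}.\tag{B.4}$$

Thus $\bar N(0)=Kn$. For $q=8/33$ and $b=7/5$ we have $a=-14/99$, and

$$K=1.2364\times\frac{1.2155\times0.9509}{0.9080\times1.1044}=1.425.$$

As a check, $b=0$ gives $K=\Gamma(1-q)$. This is the result of the linear equation, $\bar N(0)=\int_0^\infty\bar N_{\rm eq}\,e^{-\tau}d\tau$.
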